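\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{obstruction}{Obstruction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\bh}{\mathbf{h}}
\DeclareMathOperator{\SL}{SL}
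\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ConjSpec}{ConjSpec}

\begin{document}

\title{Conjugacy spectra of simplices in large sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The edge matrix of a tuple $(v_0,\ldots,v_d)$ in $\bR^d$ has columns $v_j-v_0$. Bj\"orklund, Fish and Sanadhya showed that one class of any finite colouring of $\bR^d$ realizes all values of the characteristic coefficients $c_2,\ldots,c_d$ of this matrix, and that this fails for the trace $c_1$. We prove that the entire conjugacy class can be prescribed. If $E\subseteq\bR^d$ has positive upper Banach density, with no measurability assumed, then every non-scalar matrix whose trace lies in a suitable Bohr set is conjugate to an edge matrix of $E$. In particular, this holds for all traceless matrices. For $E\subseteq\bZ^d$ we obtain the same conclusion for matrices divisible by an integer $q$, both for conjugacy over $\bQ$, with $q$ depending only on $d$ and the density, and for conjugacy under $\SL_d(\bZ)$. Neither the Bohr condition nor the exclusion of scalars can be relaxed. The proof rests on a limit formula for multiple ergodic averages along parabolas inside a conjugacy class.
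\end{abstract}

\maketitle

\section{Introduction}

\subsection{Volume spectra and trace spectra}

Throughout, $d\geq2$. For a tuple $\mathbf v=(v_0,\ldots,v_d)$ of points of $\bR^d$, put
\[
 A_{\mathbf v}=[\,v_1-v_0\ \cdots\ v_d-v_0\,].
\]
If all $v_j$ belong to a set $E$, we call $A_{\mathbf v}$ an \emph{edge matrix of $E$}. The simplex spanned by $\mathbf v$ has volume $|\det A_{\mathbf v}|/d!$. By a theorem of Graham \cite{Graham}, any finite colouring of $\bR^d$ has a class containing simplices of all volumes. A version for dense subsets of $\bZ^d$ is due to Bj\"orklund and Fish \cite{BF24}.

Define $c_k(A)$ by $\det(xI-A)=\sum_{k=0}^d(-1)^kc_k(A)x^{d-k}$, so that $c_1$ is the trace and $c_d$ the determinant. The \emph{trace spectrum} of $E$ consists of the tuples $(c_2(A),\ldots,c_d(A))$, where $A$ is an edge matrix of $E$. The following is the main result of \cite{BFS}.

\begin{theorem}[Bj\"orklund, Fish and Sanadhya]\label{thm:BFS}
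Every finite colouring of $\bR^d$ has a class with trace spectrum $\bR^{d-1}$. If $E\subseteq\bZ^d$ has upper Banach density $\delta>0$, then its trace spectrum contains $q^2\bZ\times\cdots\times q^d\bZ$ for some $q=q(\delta,d)$.
\end{theorem}

Examples in \cite{BFS} show that $c_1$ need not take all real values on a colour class, nor all values in a non-zero subgroup on a dense subset of $\bZ^d$. This leaves open whether any value of $c_1$, for instance $0$, can be prescribed together with the other coefficients. It also leaves open whether finer invariants, such as the Jordan form, can be prescribed. We answer both questions.

\subsection{Conjugacy spectra and main results}

For a subgroup $G<\GL_d(\bR)$, define the \emph{conjugacy spectrum} of $E$ by
\[
 \ConjSpec_G(E)=\{\gamma A_{\mathbf v}\gamma^{-1}:\gamma\in G,\ \mathbf v\in E^{d+1}\}.
\]
We regard $\bR$ and $\bR^d$ as discrete groups. The \emph{upper Banach density} $d^*(E)$ of a subset of an abelian group is the supremum of the values of the invariant means on $1_E$. On $\bZ^d$ this is the usual notion. On $\bR^d$ it is defined for all subsets, and some class of every $r$-colouring has density at least $1/r$. For $K=\bZ$ or $\bR$, a \emph{Bohr set} in $K$ is a set
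\[
 U=\{t\in K:|\theta_i(t)-1|<\varepsilon\text{ for }1\leq i\leq k\},
\]
where the $\theta_i$ are characters of $K$, not necessarily continuous. We call $k$ the rank and $\varepsilon>0$ the radius. Note that $0\in U$.

\begin{maintheorem}\label{thm:A}
Let $E\subseteq\bR^d$ satisfy $d^*(E)\geq\delta>0$. There is a Bohr set $U\subseteq\bR$ such that
\[
 \{A\in\Mat_d(\bR): A\text{ is non-scalar and }\tr A\in U\}
 \subseteq\ConjSpec_{\GL_d(\bR)}(E).
\]
The rank and inverse radius of $U$ are bounded in terms of $\delta$ and $d$.
\end{maintheorem}

The zero matrix is the edge matrix of a constant tuple. Hence \emph{every finite colouring of $\bR^d$ has a class whose edge matrices meet every conjugacy class of traceless matrices}.

\begin{maintheorem}\label{thm:B}
For every $\delta>0$ there is $q=q(\delta,d)\in\bN$ with the following property. If $E\subseteq\bZ^d$ satisfies $d^*(E)\geq\delta$, then there is a Bohr set $U\subseteq\bZ$ such that
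\[
 \{A\in q\Mat_d(\bZ): A\text{ is non-scalar and }\tr A\in U\}
 \subseteq\ConjSpec_{\GL_d(\bQ)}(E).
\]
The rank and inverse radius of $U$ are bounded in terms of $\delta$ and $d$.
\end{maintheorem}

Companion matrices are non-scalar. In Theorems \ref{thm:A} and \ref{thm:B}, the full tuple $(c_1,\ldots,c_d)$ therefore takes every value in
\[
 U\times\bR^{d-1}
 \qquad\text{and}\qquad
 (U\cap q\bZ)\times q^2\bZ\times\cdots\times q^d\bZ,
\]
respectively. Forgetting the first coordinate gives Theorem \ref{thm:BFS}.

If $q$ may depend on $E$, the conjugating matrix can be taken integral.

\begin{maintheorem}\label{thm:C}
Let $E\subseteq\bZ^d$ satisfy $d^*(E)>0$. There are $q\in\bN$ and a Bohr set $U\subseteq\bZ$ such that
\[
 \{A\in q\Mat_d(\bZ): A\text{ is non-scalar and }\tr A\in U\}
 \subseteq\ConjSpec_{\SL_d(\bZ)}(E).
\]
\end{maintheorem}

\begin{remark}
The integer $q$ in Theorem \ref{thm:B} comes from a compactness argument, and we have no explicit bound for it. In this respect the method of \cite{BFS}, which is effective, gives more information about $c_2,\ldots,c_d$.
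\end{remark}

\subsection{Relation to twisted recurrence}

In their work on Ehrhart spectra, Bj\"orklund, Cullman and Fish \cite{BCF} proved that, for dense $E\subseteq\bZ^d$ and suitable $q$, every non-singular $A\in q\Mat_d(\bZ)$ has a left translate $\gamma A$, with $\gamma\in\SL_d(\bZ)$, which is an edge matrix of $E$. Cullman and Skinner \cite{CS} obtained a uniform version for bounded determinants. Theorem \ref{thm:C} is the counterpart of the first of these results for the action by conjugation. Left multiplication moves each column separately, while conjugation mixes the columns.

Conjugacy classes and characteristic polynomials have also been found in difference sets of dense sets \emph{of traceless matrices} \cite{BF16,BuF17,BuF21}. Those results concern single recurrence. In our setting the $d$ columns have to return to $E$ from a common base point, so a multiple recurrence theorem is needed.

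\subsection{The obstructions}

Let $K=\bZ$ or $\bR$. The first statement shows that the Bohr sets in our theorems cannot be replaced by any larger type of set. Its proof is a direct extension of the examples in \cite{BFS}.

\begin{obstruction}\label{obs:1}
For every Bohr set $U\subseteq K$, there is a finite colouring of $K^d$ in which all edge matrices of all classes have trace in $U$.
\end{obstruction}

Next, scalar matrices have to be excluded.

\begin{obstruction}\label{obs:2}
There is a finite colouring of $K^d$ such that, for every Bohr set $U\subseteq K$ and every $q\in\bN$, some matrix $\lambda I$ with $\lambda\in q\bZ$ and trace in $U$ is not an edge matrix of any class.
\end{obstruction}

Finally, Theorems \ref{thm:B} and \ref{thm:C} cannot be merged. Compare \cite[Example 1.2]{CS}.

\begin{obstruction}\label{obs:3}
For every $N$, there is a set $E\subseteq\bZ^d$ of density $1/d$ for which the conclusion of Theorem \ref{thm:C} fails whenever $q\leq N$.
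\end{obstruction}

\subsection{Ideas of the proof}

The argument of \cite{BFS} moves one column along a line and fixes the others. Such a motion cannot preserve an irreducible characteristic polynomial. We instead conjugate by unipotent one-parameter groups, as Bulinski and Fish \cite{BuF17,BuF21} did for single recurrence. This gives parabolas inside the conjugacy class, on which all columns move. We average over a sequence of parabolas whose leading coefficients are in general position. This sequence is a matrix version of the haystacks of \cite{BF24}.

On each parabola, Bergelson's PET induction \cite{Bergelson} controls the average by a Host--Kra seminorm in one direction; see \cite{DFKS} for general results of this kind for $\bZ^d$-actions. The concatenation theorem of Tao and Ziegler \cite{TZ} turns this into control by a seminorm of the whole action.

We then reduce the order of the seminorm to two by degree lowering. This method is due to Peluse \cite{Peluse} and Peluse and Prendiville \cite{PP}, and was brought into ergodic theory by Frantzikinakis \cite{Fra}. Its usual form needs the iterates to be equidistributed for all irrational frequencies. This fails here, because the trace is constant. We deal with the resulting family of frequencies in Lemma \ref{lem:two}, which lets us pass a lower-order estimate from one function to another, somewhat as in \cite{FK}. The outcome is an exact limit formula, in which only the trace of the matrix appears.

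Theorems \ref{thm:A} and \ref{thm:B} follow by applying this formula to a generic matrix over a polynomial ring and specializing. Theorem \ref{thm:C} follows by applying it over $\bZ$ to a nilsystem factor.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Preliminaries}

\subsection{Means and eigenfunctions}

Let an abelian group $\Lambda$ act on a probability space $(X,\mu)$ by measure-preserving maps $T^v$. When $\Lambda$ is countable, $X$ is assumed to be standard. We write
\[
 T^vf=f\circ T^v,\qquad \Delta_vf=T^vf\cdot\overline f,\qquad
 \Delta_{\bh}=\Delta_{h_1}\cdots\Delta_{h_r}\quad\text{for }\bh\in\Lambda^r.
\]
The $L^2$-norm is denoted by $\|f\|$, and $f$ is \emph{$1$-bounded} if $|f|\leq1$. A \emph{factor} is an invariant sub-$\sigma$-algebra $\cY$, and $\Pi_{\cY}$ is the conditional expectation onto it. For $H<\Lambda$, let $\Pi_H$ be the projection onto the $H$-invariant functions.

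A \emph{mean} on a set is a positive unital functional on its bounded functions. The symbol $\bE_{h\in S}$ denotes the ordinary average if $S$ is finite, and an invariant mean if $S$ is a group. Means of bounded $L^2$-valued functions are taken weakly. For a F{\o}lner sequence $(S_N)$ in a countable group, both $\bE_{h\in S_N}\varphi(h)$ and $\bE_{h,h'\in S_N}\varphi(h-h')$ define invariant means after taking a limit along a non-principal ultrafilter.

For $\xi\in\widehat\Lambda$, let $P_\xi$ be the projection onto $\{f:T^vf=\xi(v)f\text{ for all }v\}$. For every invariant mean, the mean ergodic theorem and Wiener's lemma give
\begin{equation}\label{eq:wiener}
 \bE_{h\in H}T^hf=\Pi_Hf,\qquad
 \bE_{v\in\Lambda}|\langle T^vf,f\rangle|^2=\sum_\xi\|P_\xi f\|^4 .
\end{equation}
For an ergodic action, each non-zero eigenspace is spanned by a function of modulus one. In that case the word \emph{eigenfunction} always refers to such a function, and we put
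\[
 \|f\|_*=\max_\xi\|P_\xi f\|=\max_{\chi\text{ eigenfunction}}\Bigl|\int f\chi\,d\mu\Bigr|.
\]

\subsection{Host--Kra seminorms}

For $H<\Lambda$ and $f\in L^\infty(\mu)$, the seminorms of \cite{HK} are given by
\begin{equation}\label{eq:rec}
 \|f\|_{H,1}=\|\Pi_Hf\|,\qquad
 \|f\|_{H,s+1}^{2^{s+1}}=\bE_{h\in H}\|\Delta_hf\|_{H,s}^{2^s}.
\end{equation}
They do not depend on the choice of invariant mean, and they increase with $s$. We refer to \cite{TZ} for their basic theory over general abelian groups. If $H'<H$ has finite index and $s\geq2$, then
\begin{equation}\label{eq:index}
 \|f\|_{H',s}^{2^s}\leq[H:H']^s\,\|f\|_{H,s}^{2^s}.
\end{equation}
Indeed, the box seminorms are symmetric in their $s$ subgroups, so one may replace $H$ by $H'$ in one place at a time, always in the mean of a non-negative function. For an ergodic action, \eqref{eq:wiener} shows that $\|f\|_{\Lambda,2}^4=\sum_\xi\|P_\xi f\|^4$. Hence
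\begin{equation}\label{eq:U2}
 \|f\|_*^4\leq\|f\|_{\Lambda,2}^4\leq\|f\|_*^2\,\|f\|^2 .
\end{equation}

Now let $\Lambda$ be countable. There is a factor $\cZ_{H,s}$ such that $\|f\|_{H,s}=0$ if and only if $\Pi_{\cZ_{H,s}}f=0$. For a factor $\cY$, the corresponding factor of the system $(X,\cY,\mu)$ is $\cY\cap\cZ_{H,s}$. Thus a bounded $\cY$-measurable function is the sum of a $(\cY\cap\cZ_{H,s})$-measurable function and a function of seminorm zero. It follows that $\Pi_{\cZ_{H,s}}$ preserves $L^2(\cY)$, and so commutes with $\Pi_{\cY}$.

We shall need two deeper results. The second is used only for Theorem \ref{thm:C}.

\begin{theorem}[{Tao and Ziegler \cite[Theorem 1.19]{TZ}}]\label{thm:TZ}
For every action of a countable abelian group and all subgroups $H_1,H_2$,
\[
 \cZ_{H_1,s_1}\cap\cZ_{H_2,s_2}\subseteq\cZ_{H_1+H_2,\,s_1+s_2-1}.
\]
\end{theorem}

\begin{theorem}[Host and Kra \cite{HK}, Griesmer \cite{Griesmer}; see also \cite{GL}]\label{thm:nil}
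For an ergodic action of $\bZ^d$, each factor $\cZ_{\bZ^d,s}$ is an inverse limit of nilsystems.
\end{theorem}

The Kronecker factor of an ergodic nilsystem is a rotation on a compact abelian Lie group. Its eigenvalues therefore form a finitely generated group.

\subsection{The correspondence principle and Bohr sets}

Let $K=\bZ$ or $\bR$. For an action of $K^d$, a function $f$ and $M\in\Mat_d(K)$, put
\[
 I_f(M)=\int f\cdot T^{Me_1}f\cdots T^{Me_d}f\,d\mu .
\]
We use the same notation over other rings. The next lemma is Furstenberg's correspondence principle. We recall the proof because $K$ may be uncountable.

\begin{lemma}\label{lem:corr}
For $E\subseteq K^d$, there are an ergodic action of $K^d$ and a set $B$ with $\mu(B)\geq d^*(E)$ such that $M$ is an edge matrix of $E$ whenever $I_{1_B}(M)>0$.
\end{lemma}

\begin{proof}
Let $X$ be the orbit closure of $1_E$ in $\{0,1\}^{K^d}$, and let $B=\{x:x(0)=1\}$. Each invariant mean induces an invariant Radon probability measure on $X$. The maximum of $\mu(B)$ over all such measures is thus at least $d^*(E)$, and it is attained at an extreme point, which is ergodic. If $I_{1_B}(M)>0$, then $B\cap\bigcap_jT^{-Me_j}B$ is open and non-empty, so it contains a translate of $1_E$.
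\end{proof}

\begin{lemma}\label{lem:bohr}
Let $K^d$ act ergodically, and let $0\leq f\leq1$, $q\in\bN$ and $\eta>0$. There is a Bohr set $U\subseteq K$, with rank and inverse radius bounded in terms of $d,q,\eta$, such that
\[
 \|T^{te_d}f-f\|_{qK^d,2}\leq\eta\qquad\text{for all }t\in U.
\]
\end{lemma}

\begin{proof}
Choose $\varepsilon>0$ with $4q^{2d}\varepsilon^2=\eta^4$. At most $\varepsilon^{-2}$ characters $\xi$ satisfy $\|P_\xi f\|\geq\varepsilon$. Let $U$ be the set of $t$ with $|\xi(te_d)-1|<\varepsilon$ for all of them. For $t\in U$ we have $\|T^{te_d}f-f\|_*\leq2\varepsilon$. Now apply \eqref{eq:U2} and \eqref{eq:index}.
\end{proof}

\section{The algebraic model}\label{sec:model}

In Sections \ref{sec:model}--\ref{sec:dyn} and in the appendix, $K$ is either $\bZ$ or a non-zero countable commutative $\bQ$-algebra, and $\Lambda=K^d$. We write $e_{ij}$ for the matrix units and $\fsl_d(K)$ for the traceless matrices.

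\subsection{A haystack of nilpotent matrices}

\begin{lemma}\label{lem:hay}
There are $\gamma_1,\gamma_2,\ldots\in\SL_d(\bZ)$ such that, with
\[
 u_m=\gamma_me_1,\qquad w_m^{\mathsf T}=e_2^{\mathsf T}\gamma_m^{-1},\qquad
 N_m=\gamma_me_{12}\gamma_m^{-1}=u_mw_m^{\mathsf T},
\]
the following hold.
\begin{enumerate}
\item The entries of each $w_m$ are non-zero and distinct.
\item Any $d$ of the vectors $u_m$ are linearly independent.
\item Any $d^2-1$ of the matrices $N_m$ are linearly independent.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose the $\gamma_m$ one at a time. At each step, $w_m$, $u_m$ and $N_m$ must avoid finitely many proper subspaces of $\bQ^d$, $\bQ^d$ and $\fsl_d(\bQ)$, respectively. Each such requirement defines a Zariski-open subset of $\SL_d$. This subset is non-empty, since $\SL_d$ is transitive on non-zero vectors and the conjugates of $e_{12}$ span $\fsl_d$. The group $\SL_d$ is irreducible and $\SL_d(\bZ)$ is Zariski dense in it, so all requirements can be met.
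\end{proof}

We fix such a sequence for the rest of the paper.

\subsection{Parabolas in a conjugacy class}

Let $c$ be a non-zero integer, and let $C_m,L_m\in\fsl_d(K)$ be arbitrary. For $\omega=(m,n)\in\bN\times K$, put
\[
 M_\omega=C_m+nL_m+cn^2N_m,\qquad v_0(\omega)=0,\qquad v_j(\omega)=M_\omega e_j\quad(1\leq j\leq d).
\]
Let $\bE_\omega$ be the mean obtained by first applying an invariant mean in $n\in K$, and then taking a limit in $m$ along a non-principal ultrafilter. For an action of $\Lambda$, the \emph{model average} is
\[
 \Phi(f_0,\ldots,f_d)=\bE_\omega\int\prod_{j=0}^dT^{v_j(\omega)}f_j\,d\mu .
\]
It is multilinear, and $L^2$-continuous in each function when the others are bounded.

Suppose that the $(2,1)$-entry of $A\in\Mat_d(K)$ is a non-zero integer $a$, and let $t=\tr A$. Consider the conjugates
\[
 A_\omega=\gamma_m(I+ne_{12})A(I-ne_{12})\gamma_m^{-1}
 =\gamma_m\bigl(A+n[e_{12},A]-an^2e_{12}\bigr)\gamma_m^{-1}.
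\]
Then $A_\omega=te_{dd}+M_\omega$, with $c=-a$, $C_m=\gamma_mA\gamma_m^{-1}-te_{dd}$ and $L_m=\gamma_m[e_{12},A]\gamma_m^{-1}$. For these parameters,
\begin{equation}\label{eq:conj}
 \bE_\omega I_f(A_\omega)=\Phi(f,\ldots,f,T^{te_d}f).
\end{equation}

\section{From directional to global seminorms}

This section proves the following estimate. Ergodicity is not needed.

\begin{theorem}\label{thm:control}
There is $s_0=s_0(d)\geq2$ such that every model average $\Phi(f_0,\ldots,f_d)$ vanishes if $\|f_j\|_{\Lambda,s_0}=0$ for some $j$.
\end{theorem}

A single parabola is handled by the next lemma, which is proved in Appendix \ref{sec:pet}.

\begin{lemma}\label{lem:pet}
There is $s=s(d)\geq2$ with the following property. Let $u\in\bZ^d\setminus\{0\}$, let $\alpha_0,\ldots,\alpha_d$ be distinct integers, and let $b_0,\ldots,b_d\in\Lambda$. If $f_0,\ldots,f_d\in L^\infty(\mu)$ and $\|f_j\|_{Ku,s}=0$ for some $j$, then
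\[
 \bE_{n\in K}\int\prod_{i=0}^dT^{\alpha_in^2u+nb_i}f_i\,d\mu=0 .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:control}]
Take $s_0=ds$, and assume that all $f_i$ are $1$-bounded. Let $\Pi_m$ be the conditional expectation onto $\cZ_{Ku_m,s}$. For fixed $m$, the quadratic term of $v_i(m,n)$ is $\alpha_in^2u_m$, where $\alpha_0=0$ and $\alpha_i$ is the $i$-th entry of $cw_m$. These integers are distinct, and translating a function does not change its seminorms. By Lemma \ref{lem:pet}, the mean over $n$ is unchanged when $f_j$ is replaced by $\Pi_mf_j$. It is therefore at most $\|\Pi_mf_j\|$ in absolute value.

The projections $\Pi_m$ commute. For distinct $m_1,\ldots,m_d$, the group $H=\sum_iKu_{m_i}$ has finite index in $\Lambda$, so $\|f_j\|_{H,s_0}=0$ by \eqref{eq:index}. By Theorem \ref{thm:TZ}, the range of the projection $\Pi_{m_1}\cdots\Pi_{m_d}$ lies in $L^2(\cZ_{H,s_0})$. Hence this projection annihilates $f_j$.

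Decompose $f_j$ into joint eigenvectors of $\Pi_1,\ldots,\Pi_N$. Each non-zero component is fixed by at most $d-1$ of these projections, and is annihilated by the others. Thus
\[
 \sum_{m\leq N}\|\Pi_mf_j\|^2\leq(d-1)\|f_j\|^2
\]
for every $N$, and $\|\Pi_mf_j\|\to0$.
\end{proof}

\section{The dynamical conjugacy theorem}\label{sec:dyn}

\subsection{Statement of the dynamical theorem}

In this section the action of $\Lambda$ is ergodic. We say that it has \emph{torsion-free spectrum} if the characters $n\mapsto\xi(ne_i)$, where $\xi$ is an eigenvalue and $1\leq i\leq d$, generate a torsion-free subgroup $\Theta<\widehat K$. This always holds when $K$ is a $\bQ$-algebra, since $\widehat K$ is then torsion-free.

Define linear forms on $\Lambda$ by
\[
 \ell_0(x)=-(x_1+\cdots+x_d),\qquad \ell_j(x)=x_j\quad(1\leq j\leq d).
\]
For $\theta\in\widehat K$, write $P_{j,\theta}=P_{\theta\circ\ell_j}$. Let $\cY_j$ be the factor generated by the eigenfunctions with eigenvalues in the group $\widehat K\circ\ell_j$, and set
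\[
 \Psi(f_0,\ldots,f_d)=\int\prod_{j=0}^d\Pi_{\cY_j}f_j\,d\mu .
\]

\begin{theorem}\label{thm:dyn}
For an ergodic action with torsion-free spectrum, every model average satisfies $\Phi=\Psi$.
\end{theorem}

We have $\Pi_{\cY_j}=\sum_\theta P_{j,\theta}$, and the character $\prod_j\theta_j\circ\ell_j$ is trivial exactly when all $\theta_j$ are equal. Expanding one function at a time gives
\begin{equation}\label{eq:psi}
 \Psi(f_0,\ldots,f_d)=\sum_{\theta\in\widehat K}\int\prod_{j=0}^dP_{j,\theta}f_j\,d\mu .
\end{equation}
The term indexed by $\theta$ has modulus at most $\prod_j\|P_{j,\theta}f_j\|$. There are at least three functions, so Cauchy--Schwarz and \eqref{eq:U2} show that, for $1$-bounded functions,
\begin{equation}\label{eq:psibound}
 |\Psi(f_0,\ldots,f_d)|\leq\min_j\|f_j\|_{\Lambda,2}.
\end{equation}

\begin{corollary}\label{cor:rec}
Assume the hypotheses of Theorem \ref{thm:dyn}. Let $A\in\Mat_d(K)$ have trace $t$ and a non-zero integer as its $(2,1)$-entry. If $0\leq f\leq1$, then
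\[
 \bE_\omega I_f(A_\omega)\geq\Bigl(\int f\,d\mu\Bigr)^{d+2}-\|T^{te_d}f-f\|_{\Lambda,2}.
\]
\end{corollary}

\begin{proof}
By \eqref{eq:conj}, Theorem \ref{thm:dyn} and \eqref{eq:psibound}, it suffices to show that $\Psi(f,\ldots,f)\geq(\int f)^{d+2}$. We use an inequality of Chu \cite{Chu}. Put $g_j=\Pi_{\cY_j}f$. Then $\int f/g_j\leq1$, where $0/0=0$. Apply H\"older's inequality to
\[
 f=\Bigl(f\prod_{j=0}^dg_j\Bigr)^{1/(d+2)}\prod_{j=0}^d(f/g_j)^{1/(d+2)} .
\]
This gives $(\int f)^{d+2}\leq\int f\prod_jg_j\leq\int\prod_jg_j$.
\end{proof}

\subsection{The case of eigenfunctions}

We use van der Corput's inequality in the following form. Let $g$ and $G_n$, $n\in K$, be $1$-bounded, and let $S\subseteq K$ be finite and non-empty. By invariance of the mean and Cauchy--Schwarz,
\begin{equation}\label{eq:vdc}
 \Bigl|\bE_{n\in K}\int gG_n\,d\mu\Bigr|^2
 \leq\bE_{h,h'\in S}\,\bE_{n\in K}\int G_{n+h-h'}\overline{G_n}\,d\mu .
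\end{equation}
Taking $S=\{1,\ldots,N\}$ and $N\to\infty$, we see that the left side vanishes if $\bE_n\int G_{n+h}\overline{G_n}=0$ for all but finitely many integers $h$.

\begin{lemma}\label{lem:eig}
Theorem \ref{thm:dyn} holds when all $f_j$ are eigenfunctions.
\end{lemma}

\begin{proof}
Let $\xi_j$ be the eigenvalue of $f_j$, and define a character of $\Mat_d(K)$ by $\Xi(M)=\prod_{j=1}^d\xi_j(Me_j)$. Then
\[
 \Phi(f_0,\ldots,f_d)=\bE_\omega\Xi(M_\omega)\cdot\int f_0\cdots f_d\,d\mu .
\]
For $Y\in\fsl_d(\bZ)$, put $\Xi_Y(n)=\Xi(nY)$. The map $Y\mapsto\Xi_Y$ is a homomorphism into the torsion-free group $\Theta$.

Suppose that $\Xi$ is non-trivial on $\fsl_d(K)$. The kernel of this homomorphism then has infinite index. By Lemma \ref{lem:hay}(3), $\Xi_{N_m}\neq1$ for all large $m$. For such $m$ and each integer $h\neq0$, the function $n\mapsto\Xi(M_{(m,n+h)}-M_{(m,n)})$ is a constant times the non-trivial character $\Xi_{N_m}^{2ch}$, and so has mean zero. By \eqref{eq:vdc}, $\bE_\omega\Xi(M_\omega)=0$.

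If $\Xi$ is trivial on $\fsl_d(K)$, then $\bE_\omega\Xi(M_\omega)=1$. This happens exactly when there is $\theta$ with $\xi_j=\theta\circ\ell_j$ for $1\leq j\leq d$. In that case $\int f_0\cdots f_d=0$ unless also $\xi_0=\theta\circ\ell_0$. In all cases the answer agrees with \eqref{eq:psi}.
\end{proof}

\subsection{Two lemmas for degree lowering}

The first lemma is a version of the dual-difference interchange of \cite{PP,Fra}.

\begin{lemma}\label{lem:inter}
Let $\bE_\omega$ be a mean on any set, let the functions $G_\omega$ be $1$-bounded, and put $F=\bE_\omega G_\omega$. Let $r\geq1$. If $\|F\|_{\Lambda,r+2}>0$, then there is an invariant mean $\bE'$ on $\Lambda$ such that
\[
 \bE'_{h_1}\cdots\bE'_{h_r}\bigl\|\bE_\omega\Delta_{\bh}G_\omega\bigr\|_*>0 .
\]
\end{lemma}

\begin{proof}
Let $S\subseteq\Lambda$ be finite, and choose eigenfunctions $\chi_h$ with $\int\Delta_hF\cdot\chi_h=\|\Delta_hF\|_*$. Then
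\[
 \bE_{h\in S}\|\Delta_hF\|_*=\bE_\omega\int\overline F\cdot\bE_{h\in S}\bigl(T^hG_\omega\cdot\chi_h\bigr)\,d\mu .
\]
Apply Cauchy--Schwarz and expand the square. Since $T^{-h'}(\chi_h\overline{\chi_{h'}})$ is an eigenfunction, we get
\begin{equation}\label{eq:one}
 \bigl(\bE_{h\in S}\|\Delta_hF\|_*\bigr)^2
 \leq\bE_{h,h'\in S}\bigl\|\bE_\omega\Delta_{h-h'}G_\omega\bigr\|_* .
\end{equation}

For a fixed tuple $\mathbf k$, the function $\Delta_{\mathbf k}F$ is a product of translates of $F$ and $\overline F$. It is thus an iterated mean of products of translates of the functions $G_\omega$ and $\overline{G_\omega}$. The operator $\Delta_h$ is multiplicative, and commutes with translation and complex conjugation. Applying \eqref{eq:one} to this iterated mean therefore gives
\[
 \bigl(\bE_{h\in S}\|\Delta_h\Delta_{\mathbf k}F\|_*\bigr)^2
 \leq\bE_{h,h'\in S}\bigl\|\Delta_{\mathbf k}\bE_\omega\Delta_{h-h'}G_\omega\bigr\|_* .
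\]
We use this once for each of the $r$ variables, together with Jensen's inequality. For any product $\mathbf S=S_1\times\cdots\times S_r$ of finite sets, the result is
\[
 \bigl(\bE_{\bh\in\mathbf S}\|\Delta_{\bh}F\|_*\bigr)^{2^r}
 \leq\bE_{\bh,\bh'\in\mathbf S}\bigl\|\bE_\omega\Delta_{\bh-\bh'}G_\omega\bigr\|_* .
\]
Let $S_r,\ldots,S_1$, in this order, run through a F{\o}lner sequence along an ultrafilter. The right side becomes the iterated mean in the statement. By \eqref{eq:U2} we have $\|\Delta_{\bh}F\|_*\geq\|\Delta_{\bh}F\|_{\Lambda,2}^4$, so by \eqref{eq:rec} the limit of the left side is positive.
\end{proof}

The second lemma deals with the frequencies which come from the trace. Its point is that a large frequency $\theta\circ\ell_j$ of $\Delta_hf$ essentially depends only on $\ell_j(h)$. A frequency shared by two different forms must then be essentially constant.

\begin{lemma}\label{lem:two}
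Let $j\neq l$, let $f,g$ be $1$-bounded, and let $\eta>0$. For every invariant mean on $\Lambda$,
\[
 \bE_{h}\sup_{\theta\in\widehat K}\|P_{j,\theta}\Delta_hf\|\,\|P_{l,\theta}\Delta_hg\|
 \leq2\eta+\eta^{-4}\|f\|_{\Lambda,2}.
\]
\end{lemma}

\begin{proof}
Put $W=\ker\ell_j$ and $W'=\ker\ell_l$. Some integer vector in $W'$ is sent to $1$ by $\ell_j$, so $W+W'=\Lambda$.

For $\kappa\in\widehat W$, let $f_\kappa=\bE_{w\in W}\overline{\kappa(w)}T^wf$ be the projection of $f$ onto the $\kappa$-eigenspace of $W$. It is $1$-bounded. The set $D=\{\kappa:\|f_\kappa\|\geq\eta\}$ has at most $\eta^{-2}$ elements. Put $f'=f-\sum_{\kappa\in D}f_\kappa$. The mixed terms in $\Delta_hf$ have no $W$-invariant part, so
\[
 \Pi_W\Delta_hf=\sum_{\kappa\in D}\Delta_hf_\kappa+\Pi_W\Delta_hf'.
\]
Let $\rho(h)=\|\Pi_W\Delta_hf'\|$. For finite $S\subseteq W$, ergodicity gives
\[
 \bE_h\rho(h)^2\leq\bE_h\bigl\|\bE_{w\in S}T^w\Delta_hf'\bigr\|^2
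 =\bE_{w,w'\in S}|\langle T^{w-w'}f',f'\rangle|^2 .
\]
Along a F{\o}lner sequence in $W$, the right side tends to $\sum_{\kappa\notin D}\|f_\kappa\|^4\leq\eta^2$, by \eqref{eq:wiener}. Hence $\bE_h\rho(h)\leq\eta$. Since $P_{j,\theta}=P_{j,\theta}\Pi_W$, we have
\[
 \|P_{j,\theta}\Delta_hf\|\leq\rho(h)+\sum_{\kappa\in D}\|P_{j,\theta}\Delta_hf_\kappa\|.
\]

Decompose $g$ in the same way with respect to $W'$. Both factors in the statement are at most $1$, so the two error terms contribute at most $2\eta$. There remain at most $\eta^{-4}$ products of the functions
\[
 a(h,\theta)=\|P_{j,\theta}\Delta_hf_\kappa\|,\qquad
 b(h,\theta)=\|P_{l,\theta}\Delta_hg_{\kappa'}\|,
\]
where $\kappa\in\widehat W$ and $\kappa'\in\widehat{W'}$. It suffices to prove that $\bE_h\sup_\theta ab\leq\|f\|_{\Lambda,2}$ for each pair.

We have $\sum_\theta b(h,\theta)^2\leq1$, and $b(h+w,\theta)=b(h,\theta)$ for $w\in W'$. For finite $S\subseteq W'$, invariance of the mean yields
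\[
 \bigl(\bE_h\sup_\theta ab\bigr)^2
 \leq\bE_h\sum_\theta b(h,\theta)^2\,\bE_{w\in S}a(h+w,\theta)^2
 \leq\sup_{h,\theta}\bE_{w\in S}a(h+w,\theta)^2 .
\]
If $\theta\circ\ell_j$ is not an eigenvalue, then $a(\cdot,\theta)=0$. Otherwise, let $\chi$ be a corresponding eigenfunction. Then $a(h+w,\theta)=|\langle T^wf_\kappa,\psi\rangle|$, where $\psi=T^{-h}(f_\kappa\chi)$ has norm at most $1$. Cauchy--Schwarz in $L^2(\mu\times\mu)$ gives
\[
 \bE_{w\in S}|\langle T^wf_\kappa,\psi\rangle|^2
 \leq\bigl\|\bE_{w\in S}T^wf_\kappa\otimes\overline{T^wf_\kappa}\bigr\|
 =\bigl(\bE_{w,w'\in S}|\langle T^{w-w'}f_\kappa,f_\kappa\rangle|^2\bigr)^{1/2}.
\]
This bound does not involve $h$ or $\theta$. Since $W+W'=\Lambda$, each non-zero $W'$-eigencomponent of $f_\kappa$ is one of the functions $P_\xi f$. Along a F{\o}lner sequence in $W'$, the limit of the bound is therefore at most $(\sum_\xi\|P_\xi f\|^4)^{1/2}=\|f\|_{\Lambda,2}^2$.
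\end{proof}

\subsection{Proof of the dynamical theorem}

\begin{proof}[Proof of Theorem \ref{thm:dyn}]
For $J\subseteq\{0,\ldots,d\}$, a \emph{$J$-tuple} is a tuple $(f_0,\ldots,f_d)$ of $1$-bounded functions in which $f_k$ is an eigenfunction for every $k\notin J$. We show by induction on $|J|$ that $\Phi=\Psi$ on $J$-tuples. The case $J=\emptyset$ is Lemma \ref{lem:eig}.

Fix $J\neq\emptyset$. Say that an integer $s$ is \emph{sufficient} if $\Phi$ vanishes on every $J$-tuple with $\|f_j\|_{\Lambda,s}=0$ for some $j\in J$. It is enough to show that $2$ is sufficient. Indeed, fix $j\in J$. By sufficiency and \eqref{eq:psibound}, neither $\Phi$ nor $\Psi$ changes when $f_j$ is replaced by its projection $\sum_\xi P_\xi f_j$ to the Kronecker factor. The induction hypothesis applies to each term, and $L^2$-continuity finishes the step.

If $J=\{j\}$, then each integral in $\Phi$ is the inner product of $f_j$ with an eigenfunction, so $2$ is sufficient. Let $|J|\geq2$. By Theorem \ref{thm:control}, $s_0$ is sufficient. We assume that $r+2$ is sufficient, where $r\geq1$, and deduce that $r+1$ is.

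Take a $J$-tuple with $\Phi(f_0,\ldots,f_d)\neq0$, and let $j\in J$. Choose $i\in J\setminus\{j\}$ and $l\in\{0,\ldots,d\}\setminus\{i,j\}$. Put
\[
 G_\omega=\prod_{k\neq i}T^{v_k(\omega)-v_i(\omega)}f_k,\qquad F=\bE_\omega G_\omega .
\]
If $f_i$ is replaced by any function $g$, the value of $\Phi$ becomes $\int gF$. Taking $g=f_i$ shows that $F\neq0$. Taking $g=\overline F$ then gives a $J$-tuple on which $\Phi$ is non-zero, so $\|F\|_{\Lambda,r+2}>0$. By Lemma \ref{lem:inter},
\begin{equation}\label{eq:pos}
 \bE'_{h_1}\cdots\bE'_{h_r}\max_\chi
 \bigl|\Phi(\Delta_{\bh}f_0,\ldots,\chi,\ldots,\Delta_{\bh}f_d)\bigr|>0,
\end{equation}
where the eigenfunction $\chi$ occupies position $i$.

For $k\notin J$, the function $\Delta_{\bh}f_k$ is a constant of modulus one. The tuples in \eqref{eq:pos} are thus $(J\setminus\{i\})$-tuples, and by induction we may replace $\Phi$ by $\Psi$. At most one $\theta$ satisfies $P_{i,\theta}\chi\neq0$. By \eqref{eq:psi}, the maximum in \eqref{eq:pos} is therefore at most
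\[
 \sup_\theta\|P_{j,\theta}\Delta_{\bh}f_j\|\,\|P_{l,\theta}\Delta_{\bh}f_l\|.
\]
Apply Lemma \ref{lem:two} to the innermost variable $h_r$, and then H\"older's inequality and \eqref{eq:rec} to the other variables. We find that the left side of \eqref{eq:pos} is at most
\[
 2\eta+\eta^{-4}\|f_j\|_{\Lambda,r+1}^{2^{r-1}}
\]
for every $\eta>0$. Hence $\|f_j\|_{\Lambda,r+1}>0$, and $r+1$ is sufficient.
\end{proof}

\section{Proofs of the main theorems}

\subsection{A uniform recurrence statement}

Theorems \ref{thm:A} and \ref{thm:B} will both follow from the next proposition.

\begin{proposition}\label{prop:unif}
Let $\delta>0$ and $\eta=\delta^{d+2}/2$. There is $q=q(\delta,d)\in\bN$ with the following property. Let $K=\bZ$ or $\bR$, let $K^d$ act on $(X,\mu)$, and let $f=1_B$ with $\mu(B)\geq\delta$. Suppose that $A\in\Mat_d(K)$ has $(2,1)$-entry $1$ and trace $t$, and that
\[
 \|T^{qte_d}f-f\|_{qK^d,2}\leq\eta .
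\]
Then $I_f(M)>0$ for some $M\in\Mat_d(K)$ which is conjugate to $qA$ over the fraction field of $K$.
\end{proposition}

To pass the hypothesis to a limit, we express it in finite terms. For a subgroup $H$ and $\mathbf y=(y_1,\ldots,y_k,z_1,\ldots,z_k)\in H^{2k}$, put
\[
 Q_{\mathbf y}(g)=k^{-4}\sum_{i,i',j,j'=1}^k\int\Delta_{y_i-y_{i'}}\Delta_{z_j-z_{j'}}g\,d\mu .
\]

\begin{lemma}\label{lem:Q}
If $g$ is $1$-bounded, then
\[
 \|g\|_{H,2}^4\leq\inf_{\mathbf y\in H^{2k}}Q_{\mathbf y}(g)\leq\|g\|_{H,2}^4+2/k .
\]
\end{lemma}

\begin{proof}
For any $G$ we have $\|\Pi_HG\|\leq\|k^{-1}\sum_jT^{z_j}G\|$, and likewise with the $y_i$. Hence
\[
 \bE_{h\in H}\|\Pi_H\Delta_hg\|^2
 \leq k^{-2}\sum_{j,j'}\bE_{h\in H}\int\Delta_h\Delta_{z_j-z_{j'}}g\,d\mu
 =k^{-2}\sum_{j,j'}\|\Pi_H\Delta_{z_j-z_{j'}}g\|^2\leq Q_{\mathbf y}(g).
\]
For the upper bound, apply invariant means to $Q_{\mathbf y}(g)$, first in the $z_j$ and then in the $y_i$. Each term with $i\neq i'$ and $j\neq j'$ gives $\|g\|_{H,2}^4$. The other terms are bounded by $1$, and their proportion is at most $2/k$.
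\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:unif}]
Suppose that for every $N$ the statement fails for $q=N!$, with data $K_N,\mu_N,f_N,A_N,t_N$. Fix $k\geq3\eta^{-4}$. By Lemma \ref{lem:Q}, there is $\mathbf y_N\in(K_N^d)^{2k}$ with
\[
 Q_{N!\,\mathbf y_N}\bigl(T^{N!\,t_Ne_d}f_N-f_N\bigr)\leq2\eta^4 .
\]
Let $A$ be a matrix with $(2,1)$-entry $1$ whose other entries are indeterminates. Let $\mathbf y$ be a tuple of $2k$ vectors whose entries are further indeterminates. Denote by $R$ the polynomial ring over $\bQ$ in all these variables, and put $t=\tr A$.

Let $\pi_N:R\to\bR$ be evaluation at $(A_N,\mathbf y_N)$, and let $\phi_N=N!\,\pi_N$. We apply $\phi_N$ entrywise to vectors and matrices. It is additive, and for each $p\in R$ we have $\phi_N(p)\in K_N$ for all large $N$.

Consider the shift action of $R^d$ on $X=\{0,1\}^{R^d}$, and let $f(x)=x(0)$. Push $\mu_N$ forward to $X$ by
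\[
 x\mapsto\bigl(f_N(T^{\phi_N(v)}x)\bigr)_{v\in R^d},
\]
where a coordinate is set to $0$ if $\phi_N(v)\notin K_N^d$. Along a subsequence, these measures converge weakly to a measure $\mu$. For all $v_1,\ldots,v_r\in R^d$,
\[
 \int\prod_iT^{v_i}f\,d\mu=\lim_N\int\prod_iT^{\phi_N(v_i)}f_N\,d\mu_N .
\]
It follows that $\mu$ is invariant, that $\int f\,d\mu\geq\delta$, and that $Q_{\mathbf y}(T^{te_d}f-f)\leq2\eta^4$.

Let $\omega=(m,n)\in\bN\times R$. The matrix $\phi_N(A_\omega)$ is the conjugate of $N!\,A_N$ by $\gamma_m(I+\pi_N(n)e_{12})$, and it lies in $\Mat_d(K_N)$ for large $N$. By the choice of the counterexamples, $I_{f_N}(\phi_N(A_\omega))=0$. Therefore $I_f(A_\omega)=0$ for all $\omega$.

There are only countably many $\omega$, so the last statement holds for almost every ergodic component $\nu$ of $\mu$. Let $Q^\nu$ be the value of $Q_{\mathbf y}(T^{te_d}f-f)$ computed with $\nu$. By Jensen's inequality, the average of $(Q^\nu)^{1/4}$ over the components is at most $2^{1/4}\eta<\delta^{d+2}$, while the average of $(\int f\,d\nu)^{d+2}$ is at least $\delta^{d+2}$. By Lemma \ref{lem:Q}, there is thus a component for which all $I_f(A_\omega)$ vanish and
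\[
 \|T^{te_d}f-f\|_{R^d,2}<\Bigl(\int f\,d\nu\Bigr)^{d+2}.
\]
Since $R$ is a countable $\bQ$-algebra, this contradicts Corollary \ref{cor:rec}.
\end{proof}

\subsection{The Euclidean theorem and the uniform discrete theorem}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:B}]
Let $K=\bR$ or $\bZ$, respectively. Take $q$ and $\eta$ from Proposition \ref{prop:unif}, the action and $f=1_B$ from Lemma \ref{lem:corr}, and $U$ from Lemma \ref{lem:bohr}.

Let $A\in q\Mat_d(K)$ be non-scalar with $\tr A\in U$; note that $q\Mat_d(\bR)=\Mat_d(\bR)$. Let $A'$ be the rational canonical form of $A/q$ over the fraction field of $K$. Its entries lie in $K$, by Gauss's lemma when $K=\bZ$. Since $A$ is non-scalar, one of the companion blocks has size at least two. If we place this block first, then $A'$ has $(2,1)$-entry $1$.

As $q\tr A'\in U$, Proposition \ref{prop:unif} applies to $A'$. It gives a matrix $M$ which is conjugate to $qA'$, and hence to $A$, with $I_f(M)>0$. By Lemma \ref{lem:corr}, $M$ is an edge matrix of $E$.
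\end{proof}

\subsection{Integral conjugacy}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $\Lambda=\bZ^d$, and take the action and $f=1_B$ from Lemma \ref{lem:corr}. Put $\eta=\mu(B)^{d+2}/2$ and $\cZ=\cZ_{\Lambda,s_0}$. By Theorem \ref{thm:nil}, there is a nilsystem factor $\cN\subseteq\cZ$ such that $g=\Pi_{\cN}f$ satisfies
\[
 \|g-\Pi_{\cZ}f\|<\eta/(d+1).
\]
The numbers $\xi(e_i)$, where $\xi$ is an eigenvalue of $\cN$, generate a finitely generated group $\Gamma<S^1$. Choose $q$ such that $\Gamma^q=\{z^q:z\in\Gamma\}$ is torsion-free. Let $U$ be the Bohr set given by Lemma \ref{lem:bohr} for $g$, $q$ and $\eta$.

The action $v\mapsto T^{qv}$ on $\cN$ has finitely many ergodic components, and we claim that each has torsion-free spectrum. An eigenfunction of a component, extended by zero, has a $\Lambda$-orbit spanning a finite-dimensional space. It is therefore a finite linear combination of eigenfunctions of $\Lambda$. Its eigenvalue thus has the form $v\mapsto\xi(qv)$, where $\xi$ is an eigenvalue of $\cN$, and so takes values in $\Gamma^q$. This proves the claim.

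Let $A=qA'$ be non-scalar, with $A'$ integral and $t=\tr A\in U$. By Zariski density, we may conjugate $A$ within $\SL_d(\bZ)$ so that its $(2,1)$-entry is non-zero. By \eqref{eq:conj} and Theorem \ref{thm:control},
\[
 \bE_\omega I_f(A_\omega)=\bE_\omega I_{\Pi_{\cZ}f}(A_\omega)>\bE_\omega I_g(A_\omega)-\eta .
\]
We have $A_\omega=qA'_\omega$. Apply Corollary \ref{cor:rec} to $A'$ on each ergodic component of the action $v\mapsto T^{qv}$ on $\cN$, and average over the components. Jensen's inequality gives
\[
 \bE_\omega I_g(A_\omega)\geq\mu(B)^{d+2}-\|T^{te_d}g-g\|_{q\Lambda,2}\geq\eta .
\]
Hence $I_f(A_\omega)>0$ for some $\omega$. This $A_\omega$ is an $\SL_d(\bZ)$-conjugate of $A$ and an edge matrix of $E$.
\end{proof}

\section{The obstructions}

\begin{proof}[Proof of Obstruction \ref{obs:1}]
Let $U$ be defined by $\theta_1,\ldots,\theta_k$ and $\varepsilon$. Cut the unit circle into finitely many arcs of length less than $\varepsilon/d$. Colour $x\in K^d$ by the list of arcs containing the points $\theta_i(x_j)$. If $\mathbf v$ is monochromatic, then each diagonal entry $a$ of $A_{\mathbf v}$ satisfies $|\theta_i(a)-1|<\varepsilon/d$ for all $i$. Hence $\tr A_{\mathbf v}\in U$.
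\end{proof}

\begin{proof}[Proof of Obstruction \ref{obs:2}]
We use the classical quadratic colouring for three-term progressions. Fix an irrational $\alpha$, cut $\bR/\bZ$ into eight half-open arcs of equal length, and colour $x$ by the arc containing $\alpha(x_1+2x_2)^2$. Suppose that $x$, $x+\lambda e_1$ and $x+\lambda e_2$ have the same colour. The identity
\[
 z^2-2(z+\lambda)^2+(z+2\lambda)^2=2\lambda^2
\]
shows that $2\alpha\lambda^2$ is at distance less than $1/4$ from $\bZ$.

The set $\{n\in\bZ:dqn\in U\}$ is a Bohr set in $\bZ$. It therefore supports a non-negative almost periodic sequence with positive mean. By Weyl's theorem, $2\alpha q^2n^2$ is equidistributed modulo $1$ with respect to this weight. So there is $\lambda=qn$ with $d\lambda\in U$ for which $2\alpha\lambda^2$ is at distance at least $1/4$ from $\bZ$. For this $\lambda$, no colour class has $\lambda I$ as an edge matrix.
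\end{proof}

\begin{proof}[Proof of Obstruction \ref{obs:3}]
Let $\lambda=N!$, and let $E$ be the set of $x\in\bZ^d$ with $x_1\in\{0,\ldots,\lambda-1\}+d\lambda\bZ$. The matrix $A=\lambda(I-de_{dd})$ is non-scalar and traceless, and it is divisible by every $q\leq N$. All its $\SL_d(\bZ)$-conjugates are congruent to $\lambda I$ modulo $d\lambda$. None of them is an edge matrix of $E$, since the first coordinates of two points of $E$ never differ by $\lambda$ modulo $d\lambda$.
\end{proof}

\appendix

\section{Van der Corput calculations}\label{sec:pet}

We prove Lemma \ref{lem:pet} by PET induction \cite{Bergelson}. Put $H=Ku$ and $f=f_j$. We may assume that all functions are $1$-bounded.

\subsection{Linear iterates}

Let $a_1,\ldots,a_k$ be distinct non-zero integers, and let $a\neq0$ be a common multiple of them. We claim that, for all $1$-bounded $g,g_1,\ldots,g_k$,
\begin{equation}\label{eq:lin}
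 \Bigl|\bE_{n\in K}\int g\prod_{i=1}^kT^{a_inu}g_i\,d\mu\Bigr|\leq\|g\|_{aH,k}.
\end{equation}
For $k=1$, the left side is at most $\|\Pi_{a_1H}g\|\leq\|\Pi_{aH}g\|$. For $k\geq2$, compose the integrand with $T^{-a_knu}$, and apply \eqref{eq:vdc} to remove $g_k$. After composing with $T^{a_knu}$, the resulting integrals become
\[
 \int\Delta_{-a_k(h-h')u}g\cdot\prod_{i<k}T^{a_inu}\Delta_{(a_i-a_k)(h-h')u}g_i\,d\mu .
\]
By induction, the square of the left side of \eqref{eq:lin} is at most
\[
 \bE_{h,h'\in S}\|\Delta_{-a_k(h-h')u}g\|_{aH,k-1}.
\]
Let $S$ run through a F{\o}lner sequence in $(a/a_k)K$. H\"older's inequality and \eqref{eq:rec} bound the upper limit by $\|g\|_{aH,k}^2$, which proves \eqref{eq:lin}.

\subsection{Quadratic iterates}

A \emph{family} is a finite set of pairs $(\alpha,b)\in\bZ\times\Lambda$, each carrying a $1$-bounded function $g_{\alpha,b}$. Its \emph{average} is
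\[
 \bE_{n\in K}\int\prod_{(\alpha,b)}T^{\alpha n^2u+nb}g_{\alpha,b}\,d\mu .
\]
Pairs with the same $\alpha$ form a \emph{class}. A family is \emph{admissible} if it has a marked pair $(\alpha_*,b_*)$ carrying $f$ or $\overline f$, and $b-b_*\in\bZ u$ for every pair in the marked class. The family in Lemma \ref{lem:pet} is admissible, and has $d+1$ classes of size one. Subtracting a fixed pair from all pairs affects neither the average nor admissibility.

Suppose that an admissible family has an unmarked class. Choose a pair in this class and subtract it, so that it becomes $(0,0)$ and $\alpha_*\neq0$. Let $G_n$ be the product over the remaining pairs. By \eqref{eq:vdc}, the average vanishes provided that
\[
 \bE_{n\in K}\int G_{n+h}\overline{G_n}\,d\mu=0
\]
for all but finitely many integers $h$.

The last expression is the average of a new family. In it, $(0,0)$ has been deleted, and every other pair has been replaced by the two pairs $(\alpha,b)$ and $(\alpha,b+2h\alpha u)$. Shifts which do not depend on $n$ are absorbed into the functions, and functions on coinciding pairs are multiplied. Since $\alpha_*u$ has infinite order, for all but finitely many $h$ no pair of the second kind equals $(\alpha_*,b_*)$. For these $h$ the new family is admissible, and its marked class has at least two pairs. The chosen class has lost one pair, each other class has at most doubled, and no new class has appeared.

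We repeat this step on one unmarked class until it is empty, and then move to the next. The number of steps and the sizes of the families are bounded in terms of $d$. We are thus reduced to admissible families consisting of one class, with at least $2$ and at most $s+1$ pairs, for some $s=s(d)\geq2$.

After subtracting the marked pair, the average of such a family has the form \eqref{eq:lin}, with $g=f$ or $\overline f$ and $1\leq k\leq s$. The group $aH$ has finite index in $H$. If $\|f\|_{H,s}=0$, then \eqref{eq:index} gives $\|f\|_{aH,k}\leq\|f\|_{aH,s}=0$, so the average vanishes. This proves Lemma \ref{lem:pet}. \qed

\end{document}
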